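# Concurrent Kleene algebra with unbounded parallelism: undecidability and the boundary of completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Concurrent Kleene algebra (CKA) is complete and decidable if one removes either the exchange law or the parallel star. We settle the case in which both are present. The equational theory of CKA is undecidable, and a one-line law of its pomset model is unprovable. Completeness and decidability nevertheless hold for all refinements whose specification replicates only abortable threads. For loop-free threads this boundary is exact: allowing the replication of any one non-abortable thread destroys both properties. We also treat concurrent Kleene algebra with observations.

## 1. Introduction

CKA [5, 6] extends Kleene algebra with parallel composition $\parallel$ and a parallel star $e^\dagger$, which runs any finite number of copies of $e$ in parallel. The two compositions are linked by the *exchange law*
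$$(x\parallel y)(z\parallel w)\le xz\parallel yw .$$
A term $e$ denotes a set $L(e)$ of series-parallel pomsets, closed under adding order. We call $e\le f$ *valid* if $L(e)\subseteq L(f)$, and *provable* if it follows from the axioms.

The aim of this line of work, and the motivation for Kleene algebra with observations [9], is a complete and decidable equational calculus of concurrent programs.

### Previous results

- Without either star, the axioms are complete (Gischer [3]).
- With both stars but without exchange, the axioms are complete for the corresponding semantics, and the theory is decidable (Laurence and Struth [15]).
- With exchange but without $\dagger$, the axioms are complete (Laurence and Struth [16]; Kappé, Brunet, Silva and Zanasi [11]). The theory is EXPSPACE-complete (Brunet, Pous and Struth [2]). Completeness and decidability extend to observations [10].

Laurence and Struth [16] explicitly leave open the case with both exchange and $\dagger$.

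For *word* languages with iterated shuffle, universality is undecidable (Iwama [7]) and there is no complete axiom system (Szepietowski [18]). Undecidability of pomset validity follows quickly from Iwama's result, and hence so does the existence of some unprovable valid law. I do not claim these two consequences as new. They do not determine whether provability is decidable, or where completeness survives.

### New results

**Theorem A (undecidability).** There is a fixed ordinary regular expression $r$ over $\{a,b,c\}$ such that, for ordinary regular expressions $e$, provability of
$$e\le r\parallel (ab)^\dagger$$
is $\Sigma^0_1$-complete and validity is $\Pi^0_1$-complete. Thus the equational theory of CKA is undecidable. So is that of every class of CKAs that contains the pomset model, the word model, or all finite CKAs.

**Theorem B (a short unprovable law).** The following is valid but not provable:
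$$a^\dagger b^\dagger\le (ab)^\dagger\parallel(a^\dagger+b^\dagger).$$

To state the positive result, call $U$ a *prefix* of a pomset $P$ if $P=UV$ for some $V$. Write $x^{(q)}$ for the parallel product of $q$ copies of $x$. A term is *loop-free* if it contains neither star. Consider the following condition on a term $g$:

> $(*)$ Every prefix $U$ of a member of $L(g)$ satisfies $U^{(q)}\in L(g^\dagger)$ for some $q\ge1$.

Call $g$ **abortable** if either $L(1+g)$ is prefix-closed, or $g$ is loop-free and satisfies $(*)$. The first case says that a thread may stop at any point. The second says that enough identical unfinished threads can be regrouped into finished ones. For example, $a+b$, $a+ab$, $ab^*$ and $ab+(a\parallel a)$ are abortable, while $ab$, $aa$ and $a\parallel b$ are not.

Call $f$ **tame** if $g$ is abortable for every subterm $g^\dagger$ of $f$. Parallel stars may be nested and may occur in any context.

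**Theorem C (completeness).** If $f$ is tame and $e$ is any term, then $e\le f$ is provable if and only if it is valid. This problem is decidable.

The bounded completeness theorem of [11, 16] is the case without $\dagger$. The only earlier completeness theorem that our proof uses is Kozen's.

**Theorem D (dichotomy).** For a loop-free term $g$, consider the inequalities $e\le f$ in which every $\dagger$ in $f$ is applied to $g$ or to an abortable term. The following are equivalent:

1. $g$ is abortable.
2. Every valid inequality of this form is provable.
3. Provability of these inequalities is decidable.
4. Validity of these inequalities is decidable.

Moreover, 2–4 fail for every $\dagger$-free $g$ that violates $(*)$.

Theorem E in Section 7 adds observations.

**Borrowed ideas.** Splitting a term along a sequential or parallel decomposition comes from [11]. Pruning a search tree by a well-quasi-order is standard for Petri nets, as in [8]. The use of inseparability to reach provability follows Kuznetsov [14] and Azevedo de Amorim, Zhang and Gaboardi [1]. The model in Section 3 is in the spirit of Kozen's non-continuous Kleene algebra [12].

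## 2. Preliminaries

A *Kleene algebra* is an idempotent semiring with an operation $^*$ satisfying
$$1+xx^*\le x^*,\qquad 1+x^*x\le x^*,\qquad xy\le y\Rightarrow x^*y\le y,\qquad yx\le y\Rightarrow yx^*\le y.$$
Here $x\le y$ means $x+y=y$. We use two theorems of Kozen [13]:

- Every true inclusion between regular expressions holds in every Kleene algebra.
- Square matrices over a Kleene algebra form a Kleene algebra. In particular, $\lambda A\le\lambda$ implies $\lambda A^*\le\lambda$ for a row vector $\lambda$.

A *CKA* is a Kleene algebra under $(0,1,+,\cdot,{}^*)$ and a commutative Kleene algebra under $(0,1,+,\parallel,{}^\dagger)$ that satisfies exchange. Every CKA satisfies $xy\le x\parallel y$, $\;x^\dagger\parallel x^\dagger=x^\dagger$ and $(1+x)^\dagger=x^\dagger$. Let $\mathbb F$ be the free CKA over a finite alphabet. Its order is provability.

A *pomset* here is a finite labelled poset, up to isomorphism, built from the empty pomset $1$ and single events by $\cdot$ and $\parallel$. We identify it with a term that builds it. This term is unique up to the monoid laws and commutativity of $\parallel$ [3].

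A *partition* of $P$ divides its events into possibly empty parts, each with the induced order. The parts are again pomsets. The semantics is as follows:

- $L(0)=\emptyset$, $L(1)=\{1\}$, $L(a)=\{a\}$ and $L(e+f)=L(e)\cup L(f)$.
- $L(ef)=\{PQ:P\in L(e),\ Q\in L(f)\}$.
- $L(e\parallel f)$ consists of the pomsets that have a partition into a member of $L(e)$ and a member of $L(f)$.
- $L(e^*)=\bigcup_n L(e^n)$ and $L(e^\dagger)=\bigcup_n L(e^{(n)})$.

This is the usual subsumption-closed semantics. The sets of pomsets closed under adding order form a CKA, the *pomset model*, so provable inequalities are valid. Restricting to words gives the *word model*, in which $\parallel$ is shuffle. Membership in $L(e)$ is decidable by recursion on $e$.

We use three elementary facts. Throughout, $\circ$ stands for either composition.

- **(F1)** The parts of a partition of $P\circ Q$ are $P_i\circ Q_i$, where the $P_i$ partition $P$ and the $Q_i$ partition $Q$.
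- **(F2)** If $P$ and $Q$ are nonempty, then $P\parallel Q$ is not a sequential product of two nonempty pomsets.
- **(F3)** If $PQ=P'Q'$, then for some $W$ either $P'=PW$ and $Q=WQ'$, or $P=P'W$ and $Q'=WQ$.

**Lemma 1.** $P\in L(e)$ if and only if $P\le e$ in $\mathbb F$.

*Proof.* "If" is soundness. For "only if", note that a partition of $P$ into $P_1,P_2$ gives $P\le P_1\parallel P_2$, by induction on $P$ using (F1) and exchange. The claim then follows by induction on $e$. ∎

Call a quasi-order a *reverse wqo* if every infinite sequence in it has $i<j$ with $x_j\le x_i$. This property is preserved by subsets, finite unions, finite products and monotone images.

We use Higman's lemma [4] in the following form. In every infinite sequence of finite lists over a reverse wqo, there are $i<j$ and an injection from the entries of list $i$ to those of list $j$ that maps each entry to a smaller or equal one.

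## 3. Proof of Theorem B

In a member of $L(a^\dagger b^\dagger)$, every $a$ precedes every $b$. Pair as many $a$'s with $b$'s as possible. The remaining events all have the same label, so the inequality is valid.

We now build a CKA that refutes it. Let $D=\{1\}\cup(\mathbb N\cup\{\infty\})^2$. Order the vectors componentwise, and make $1$ incomparable with them. Let $\theta$ replace every finite coordinate of a vector by $0$. Let $1$ be the unit of both compositions, and for vectors put
$$x\parallel y=x+y,\qquad x\cdot y=\theta(x+y),$$
where $+$ is vector addition. Both operations are monotone and associative.

Exchange holds in $D$. If $x=y=1$ or $z=w=1$, its two sides are equal. Otherwise both sides are vectors with the same infinite coordinates, and the finite coordinates on the left are $0$.

Let $K$ consist of the finitely generated down-sets of $D$. Sum is union, and the two products are the down-closures of the pointwise products. This gives two idempotent semirings linked by exchange.

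Finitely many elements of $D$ have only finitely many sequential products. Hence $X^*=\bigcup_nX^n$ lies in $K$. It satisfies the star axioms because products distribute over unions.

If $X\subseteq\{1\}$, put $X^\dagger=\{1\}$. Otherwise put $X^\dagger=\{1\}\cup{\downarrow}s$, where $s_i=\infty$ if some vector in $X$ has a nonzero $i$-th coordinate, and $s_i=0$ if none does. Clearly $\{1\}\cup(X\parallel X^\dagger)\subseteq X^\dagger$.

For the induction axiom, the case $X\subseteq\{1\}$ is trivial. Otherwise suppose $X\parallel Y\subseteq Y$ and $y\in Y$. Choose a nonempty sum $t$ of vectors in $X$ whose nonzero coordinates are those of $s$. The increasing chain $y\parallel t^{(n)}$, $n\ge1$, lies in $Y$ and has supremum $y\parallel s$. One of the finitely many generators of $Y$ bounds the whole chain, so $y\parallel s\in Y$. Thus $X^\dagger\parallel Y\subseteq Y$, and $K$ is a CKA.

Interpret $a$ as ${\downarrow}(1,0)$ and $b$ as ${\downarrow}(0,1)$. Then $a^\dagger b^\dagger$ contains $(\infty,\infty)$. However, $(ab)^\dagger=\{1,(0,0)\}$, so the right-hand side is $\{1\}\cup{\downarrow}(\infty,0)\cup{\downarrow}(0,\infty)$. ∎

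## 4. Proof of Theorem C

### 4.1 A criterion for completeness

Let $K$ be any CKA in which the letters are interpreted, so that terms and pomsets denote elements of $K$. A *family* is a subset $\mathcal F\subseteq K$ that contains $1$. Write $\mathcal F(P)=\{l\in\mathcal F:P\le l\}$.

A class of families is **admissible** if every $\mathcal F$ in it satisfies four conditions.

- **(A1)** $\mathcal F$ is a reverse wqo.
- **(A2)** For every $P$, the set $\mathcal F(P)$ has a *base*: a finite subset such that every member of $\mathcal F(P)$ lies above a member of that subset.
- **(A3)** If $P\parallel Q\le l\in\mathcal F$, there are $l',l''\in\mathcal F$ with $P\le l'$, $Q\le l''$ and $l'\parallel l''\le l$.
- **(A4)** For every $P$, the class contains a *residual family* $\mathcal F_P$ with the following property. If $PQ\le l\in\mathcal F$, there are $l'\in\mathcal F$ and $l''\in\mathcal F_P$ with $P\le l'$, $Q\le l''$ and $l'l''\le l$.

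The residual family may depend on $P$. This matters because a longer $P$ can leave more threads running. The union of all the $\mathcal F_P$ need not satisfy (A1).

**Proposition 2.** Let $\mathcal F$ belong to an admissible class, and let $f\in\mathcal F$. If $P\le f$ for all $P\in L(e)$, then $e\le f$ in $K$.

*Proof.* An *$\mathcal F$-cover* of $e$ is a finite set of pairs $(x_i,P_i)\in K\times L(e)$ such that
$$e\le\sum_i x_i,\qquad\text{and}\qquad x_i\le l\ \text{ for all } l\in\mathcal F(P_i).$$
A cover gives $e\le\sum_i x_i\le f$. We construct covers by induction on $e$, simultaneously for all families in the class.

For $0$, take the empty cover. For $1$ or a letter, take $\{(e,e)\}$. For a sum, take the union of two covers.

Let $\mathcal F_P^\circ$ be $\mathcal F_P$ if $\circ$ is sequential composition, and $\mathcal F$ if it is parallel composition. Conditions (A3) and (A4) give:

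> (1) If $(y,Q)$ belongs to an $\mathcal F_P^\circ$-cover and $l\in\mathcal F(P\circ Q)$, then $l'\circ y\le l$ for some $l'\in\mathcal F(P)$.

*Products.* For $e\circ e'$, take an $\mathcal F$-cover $(x_i,P_i)_i$ of $e$. For each $i$, take an $\mathcal F_{P_i}^\circ$-cover $(y_{ij},Q_{ij})_j$ of $e'$. By distributivity and (1), the pairs $(x_i\circ y_{ij},\,P_i\circ Q_{ij})$ form an $\mathcal F$-cover of $e\circ e'$.

*Stars.* Let $e^\circledast$ be the star belonging to $\circ$. We build a tree whose nodes $v$ carry pomsets $P_v\in L(e^\circledast)$. The root $\rho$ carries $1$.

A node $v$ is *stopped* if it has a proper ancestor $u$ with $\mathcal F(P_u)\subseteq\mathcal F(P_v)$. If $v$ is not stopped, choose an $\mathcal F_{P_v}^\circ$-cover of $e$. For each pair $(y,Q)$ in it, give $v$ a child carrying $P_v\circ Q$, along an edge labelled $y$.

Suppose the tree had an infinite branch. Applying Higman's lemma to the bases of the sets $\mathcal F(P_v)$ along it gives a node $u$ and a later node $v$ with $\mathcal F(P_u)\subseteq\mathcal F(P_v)$. Then $v$ is stopped, a contradiction. By König's lemma the tree is finite.

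Redirect each edge into a stopped node to an ancestor that stops it, and delete the stopped nodes. This gives a finite graph with edge labels $y_t$ and two properties:

1. For every node, $e$ is below the sum of the labels of its outgoing edges.
2. For every edge $t:v\to v'$ and every $l\in\mathcal F(P_{v'})$, some $l'$ in the base of $\mathcal F(P_v)$ satisfies $l'\circ y_t\le l$.

The second property follows from (1). It survives redirection, because redirection can only shrink $\mathcal F(P_{v'})$.

Let $R_v$ be a regular expression, over the alphabet of edges, for the paths from $\rho$ to $v$. Let $x_v$ be its value under $t\mapsto y_t$ in the Kleene algebra $(K,+,\circ,{}^\circledast)$. We show that the pairs $(x_v,P_v)$ form a cover.

By Kozen's theorem, $1\le x_\rho$, and $x_v\circ y_t\le x_{v'}$ for each edge $t:v\to v'$. By property 1, the element $z=\sum_vx_v$ satisfies $1\le z$ and $z\circ e\le z$. Hence $e^\circledast\le z$.

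Next, form a finite automaton whose states are the elements of the bases of all the sets $\mathcal F(P_v)$. It has a $t$-transition from $l'$ to $l$ whenever $l'\circ y_t\le l$. A state $l$ is initial if $1\le l$.

Let $A$ be its transition matrix evaluated in $K$, let $\iota$ be its initial row vector, and let $\lambda$ be the row vector with $\lambda_l=l$. Then $\iota\le\lambda$ and $\lambda\circ A\le\lambda$, so $\iota\circ A^\circledast\le\lambda$.

Fix $l$ in the base of $\mathcal F(P_v)$. Applying property 2 backwards shows that every path from $\rho$ to $v$ labels a run from an initial state to $l$. Kozen's theorem now gives
$$x_v\le(\iota\circ A^\circledast)_l\le l .$$
Thus $x_v$ is below every member of $\mathcal F(P_v)$. ∎

### 4.2 An admissible class

We now work in $\mathbb F$. By Lemma 1, we may analyse $P\le l$ using the clauses that define $L$.

The **constructible** families are generated by the following rules, in which $\mathcal F$ and $\mathcal G$ are already constructible.

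- **(C0)** For $n\ge1$, the family $\mathcal P_n$ consisting of $0$ and all pomsets with at most $n$ events.
- **(C1)** The families $\mathcal F+\mathcal G=\mathcal F\cup\mathcal G\cup\{l+m\}$, $\ \mathcal F\mathcal G=\{lm\}$ and $\mathcal F\parallel\mathcal G=\{l\parallel m\}$, where $l$ ranges over $\mathcal F$ and $m$ over $\mathcal G$.
- **(C2)** The family $\mathcal F\cup\{g^*l:l\in\mathcal F\}$, for $g\in\mathcal F$.
- **(C3)** The family $\mathcal F|X=\{l\in\mathcal F:L(l)\subseteq X\}$, for a prefix-closed set $X$ containing $1$.
- **(C4)** The family $\{1\}\cup\{g^\dagger\parallel l_1\parallel\dots\parallel l_k:k\ge0,\ l_i\in\mathcal F\}$. This rule applies when $g$ is a finite sum of members of $\mathcal F$ and every $l\in\mathcal F$ satisfies $l^{(q)}\le g^\dagger$ for some $q\ge1$.

**Lemma 3.** The constructible families form an admissible class.

*Proof.* We use induction on the construction and call the new family $\mathcal H$. To *split* an element means to apply (A3) or (A4) in $\mathcal F$ or $\mathcal G$. In (A3) we may assume that $P$ and $Q$ are nonempty, since otherwise $l$ and $1$ suffice.

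Given $P$, let $\mathcal D$ be the sum, as in (C1), of the residual families $\mathcal F_{P'}$ (and $\mathcal G_{P'}$, if $\mathcal G$ is present) over all induced subpomsets $P'$ of $P$. It is constructible and contains each of these families.

Except in case (C4), condition (A1) follows from the closure properties of reverse wqos.

**(C0).** The family is finite. In (A3) and (A4) take $l'=P$ and $l''=Q$, with $\mathcal H_P=\mathcal H$.

**Sum.** A pomset is below $l+m$ exactly when it is below $l$ or below $m$. Take the union of the two bases, split the relevant summand, and put $\mathcal H_P=\mathcal D$.

**Sequential product.** A base consists of the elements $lm$, where $P=P_1P_2$ and $l,m$ range over the bases of $\mathcal F(P_1)$ and $\mathcal G(P_2)$.

For (A3), suppose $P\parallel Q\le lm$. By (F2), either $P\parallel Q\le l\le lm$ or $P\parallel Q\le m\le lm$. Split $l$ or $m$ accordingly.

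For (A4), suppose $PQ\le lm$. By (F3) there are two cases.

- $Q=WQ'$ with $PW\le l$ and $Q'\le m$. Split $l$ and use the pair $(l',\,l''m)$.
- $P=P'W$ with $P'\le l$ and $WQ\le m$. Split $m$ and use the pair $(lm',\,m'')$.

So $\mathcal H_P=\mathcal D\mathcal G$ works.

**Parallel product.** A base is obtained in the same way, using partitions of $P$.

If $P\circ Q\le l\parallel m$, then (F1) gives partitions with $P_1\circ Q_1\le l$ and $P_2\circ Q_2\le m$. Split both, and use the pair $(l'\parallel m',\,l''\parallel m'')$. Its $\circ$-product is below $l\parallel m$, by exchange in the sequential case. Put $\mathcal H_P=\mathcal D\parallel\mathcal D$.

**(C2).** A base consists of the base of $\mathcal F(P)$ together with the elements $g^*l$, where $P=P_1P_2$, $P_1\le g^*$, and $l$ is in the base of $\mathcal F(P_2)$.

If $P\parallel Q\le g^*l$, then (F2) gives $P\parallel Q\le l\le g^*l$ or $P\parallel Q\le g\le g^*l$. Splitting $l$ or $g$ proves (A3).

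If $PQ\le g^*l$, then $PQ$ is a product of factors below $g$, followed by one factor below $l$. By (F3), the cut between $P$ and $Q$ falls in one of these factors, possibly at its border.

- If it is a $g$-factor, split $g$ and use $(g^*g',\,g''g^*l)$.
- If it is the last factor, split $l$ and use $(g^*l',\,l'')$.

Put $\mathcal H_P=\mathcal D\mathcal H$.

**(C3).** Since $\mathcal H$ is a down-set of $\mathcal F$, we may intersect the old bases with $\mathcal H$.

Suppose $l\in\mathcal H$, $l'l''\le l$ and $Q\le l''$. Every $U\in L(l')$ then satisfies $UQ\in L(l)\subseteq X$. So $U\in X$, and $l'\in\mathcal H$. This proves (A4) with $\mathcal H_P=\mathcal F_P$. It also proves (A3), because both $l'l''$ and $l''l'$ are below $l'\parallel l''$.

**(C4).** We begin with (A1). There are finitely many $t_1,\dots,t_s\in\mathcal F$ such that every member of $\mathcal F$ is below one of them. Otherwise we could repeatedly choose a member that is below no earlier choice, contradicting (A1) for $\mathcal F$.

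Colour each $l\in\mathcal F$ by an index $c$ with $l\le t_c$. Taking a common multiple gives one $q$ with $t_c^{(q)}\le g^\dagger$ for all $c$.

Consider an infinite sequence in $\mathcal H$. We may assume that its members are given by lists $l_1,\dots,l_k$. Pass to a subsequence in which the number of entries of each colour is constant modulo $q$. Apply Higman's lemma to the order on $\mathcal F$ restricted to pairs of equal colour, which is still a reverse wqo.

We obtain an injection from an earlier list into a later one that preserves colours and does not increase entries. In each colour, the number of unmatched entries of the later list is a multiple of $q$. Their parallel product is therefore below $g^\dagger$, and $g^\dagger$ absorbs it. So the later member is below the earlier one.

For (A2)–(A4), the member $1$ is trivial. Suppose
$$W\le h=g^\dagger\parallel l_1\parallel\dots\parallel l_k.$$
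Partition $W$ accordingly, and divide the part below $g^\dagger$ into parts below summands of $g$. Discard each empty part together with its bound, which is $\ge1$. We obtain:

> (2) $W$ has a partition into nonempty parts $W_i\le m_i\in\mathcal F$, $1\le i\le n$, with $g^\dagger\parallel m_1\parallel\dots\parallel m_n\le h$.

For (A2), lower each $m_i$ to an element of the base of $\mathcal F(W_i)$. For fixed $W$ this yields finitely many members of $\mathcal H$, all above $W$.

For (A3) and (A4), take $W=P\circ Q$, so that $W_i=P_i\circ Q_i$. If $P_i$ is empty, put $m_i'=1$ and $m_i''=m_i$. Otherwise split $m_i$ into $m_i'$ and $m_i''$. Put
$$h'=g^\dagger\parallel m_1'\parallel\dots\parallel m_n',\qquad h''=g^\dagger\parallel m_1''\parallel\dots\parallel m_n''.$$
Then $P\le h'\in\mathcal H$ and $Q\le h''$. Also $h'\circ h''\le h$, by exchange and $g^\dagger\circ g^\dagger\le g^\dagger$.

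In the parallel case, $h''\in\mathcal H$. In the sequential case, at most $|P|$ of the $P_i$ are nonempty. So $h''$ belongs to
$$\mathcal H_P=\mathcal H\parallel\underbrace{\mathcal D\parallel\dots\parallel\mathcal D}_{|P|},$$
which is constructible. ∎

### 4.3 Tame terms

**Lemma 4.** Every tame term belongs to a constructible family.

*Proof.* We use induction on the term. Rules (C0)–(C2) handle everything except $g^\dagger$.

Suppose first that $X=L(1+g)$ is prefix-closed. By induction, $1+g$ lies in a constructible family $\mathcal F$, and hence in $\mathcal F|X$. Every $l\in\mathcal F|X$ has $L(l)\subseteq L(1+g)$. Proposition 2 and Lemma 3 therefore give $l\le1+g$ in $\mathbb F$. So (C4) applies to $\mathcal F|X$ and $1+g$, with $q=1$. The resulting family contains $(1+g)^\dagger=g^\dagger$.

Suppose instead that $g$ is loop-free and satisfies $(*)$. Let $X$ be the finite set of prefixes of members of $L(1+g)$, and let $n$ bound their sizes. By distributivity, $g$ is a finite sum of members of $\mathcal P_n|X$. Condition $(*)$ and Lemma 1 give the other hypothesis of (C4). ∎

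Let $f$ be tame and $e\le f$ valid. By Lemma 1, $P\le f$ for all $P\in L(e)$. Lemmas 3 and 4 and Proposition 2 show that $e\le f$ is provable.

To decide $e\le f$, search simultaneously for a proof and for a pomset in $L(e)\setminus L(f)$. Exactly one search succeeds. This proves Theorem C. ∎

By symmetry, Theorem C also holds with suffixes in place of prefixes. Theorem D for $g=b+ab$ shows that the two versions cannot be mixed.

## 5. Proof of Theorem A

### 5.1 Counter machines

We use deterministic two-counter machines started with both counters at zero. A transition acts on each counter in one of four ways: keep it, increment it, decrement it if positive, or test it for zero. At most one transition is enabled in any configuration. The accepting and rejecting states have no outgoing transitions. Turing machines without input translate effectively into such machines, preserving acceptance, rejection and divergence [17].

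A *log* of a machine $M$ is a sequence of pairs $(y_k,x_k)$ formed as follows. Begin with $(0,0),(0,0)$. Then follow any path in the control graph from the initial state to the accepting state. For each transition, append one pair for each counter:

| Action | keep | increment | decrement | zero test |
|---|---|---|---|---|
| Pair | $(m,m)$ | $(m,m+1)$ | $(m+1,m)$ | $(0,0)$ |

The number $m\ge0$ is chosen freely each time. A pair records the claimed values of a counter before and after a step. A *fault* is an index $k$ such that pair $k+2$ exists and $x_k\ne y_{k+2}$.

**Lemma 5.** $M$ accepts if and only if it has a log without faults. If $M$ rejects, there is $N$ such that every log has a fault $k$ with $x_k\le N$.

*Proof.* A log without faults is exactly an accepting run.

If $M$ rejects, let $N$ bound the counters in its finite run, and let $k$ be the first fault of a log. Both pairs of the step containing pair $k$ have index at most $k+1$. So the log up to and including that step describes an initial segment of the actual run. Hence $x_k\le N$. ∎

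**Lemma 6.** Suppose that $e_M$ is computable from $M$ and $f$ is fixed. Suppose that $e_M\le f$ is valid exactly when $M$ does not accept, and is provable whenever $M$ rejects. Then validity of these inequalities is $\Pi^0_1$-complete and provability is $\Sigma^0_1$-complete.

*Proof.* Validity is $\Pi^0_1$, and the hypothesis reduces non-acceptance to it.

Let $S$ be any recursively enumerable set of machines that contains all rejecting machines and no accepting one. We show that $S$ is $\Sigma^0_1$-complete. This applies to the set of $M$ for which $e_M\le f$ is provable.

Let $X$ be recursively enumerable. By the recursion theorem, we can compute from $n$ a machine $M_n$ that runs two searches in parallel. It rejects if it first finds that $n\in X$, and accepts if it first finds that $M_n\in S$.

This machine cannot accept, since $S$ contains no accepting machine. If $n\in X$, it halts, so it rejects and lies in $S$. If $n\notin X$, then $M_n\notin S$, since otherwise it would accept. ∎

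### 5.2 The encoding

Define five words, called *cells*:
$$O=aaac,\qquad O'=aac,\qquad I=bbbc,\qquad I'=bbc,\qquad \#=abc.$$
A *block* is a word in $B=(O+I)^*\#$. It encodes the pair $(y,x)$, where $y$ counts its cells $I$ and $x$ counts its cells $O$. The four counter actions correspond to the expressions
$$(IO)^*\#,\qquad (IO)^*O\#,\qquad (IO)^*I\#,\qquad \#.$$

Take a regular expression for the control paths of $M$ from the initial to the accepting state. Replace each transition by the product of its two action expressions, and put $\#\#$ in front. The resulting expression $e_M$ denotes exactly the encodings of the logs of $M$.

Let $r=B^*(r_1+r_2)B^*$, where
$$r_1=(O'+I)^*\#\cdot B\cdot(O+I+I')^*\,I\,(O+I+I')^*\#,$$
$$r_2=(O+O'+I)^*\,O\,(O+O'+I)^*\#\cdot B\cdot(O+I')^*\#.$$

Consider a partition of an encoded log $w$ into $u\in L(r)$ and a word $v$ over $\{a,b\}$. Every $c$ goes to $u$, so the $j$-th cell of $u$ is a scattered subword of the $j$-th cell of $w$. The only possible changes are $O\mapsto O'$, which gives one $a$ to $v$, and $I\mapsto I'$, which gives one $b$ to $v$.

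The possible words $v$ are therefore exactly the following, as $k$ varies:

- $a^{x_k}b^j$ with $j<y_{k+2}$, using $r_1$;
- $a^jb^{y_{k+2}}$ with $j<x_k$, using $r_2$.

Now $a^ib^j\in L((ab)^\dagger)$ exactly when $i=j$. So $w\in L(r\parallel(ab)^\dagger)$ exactly when the log has a fault. Moreover, a fault $k$ needs at most $x_k$ copies of $ab$.

By Lemma 5, the inequality $e_M\le r\parallel(ab)^\dagger$ is valid exactly when $M$ does not accept. If $M$ rejects, then
$$e_M\le r\parallel(1+ab)^{(N)}$$
is valid for some $N$. Its right-hand side is tame, so it is provable by Theorem C. Since $(1+ab)^{(N)}\le(ab)^\dagger$ is also provable, Lemma 6 applies.

Finally, if $M$ accepts, a word $w$ refutes the inequality. So the inequality fails in the pomset model and in the word model. It also fails in the finite CKA obtained from the word model by discarding all words longer than $w$.

The equational theory of each class in Theorem A thus separates the rejecting machines from the accepting ones. By the proof of Lemma 6, no decidable set does so. ∎

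## 6. Proof of Theorem D

If $g$ is abortable, Theorem C gives statements 2–4. It remains to refute all three when $g$ is $\dagger$-free and violates $(*)$.

Choose $UV\in L(g)$ such that $U^{(q)}\notin L(g^\dagger)$ for all $q\ge1$. Both $U$ and $V$ are nonempty. We first show that $g^\dagger$ can compare two numbers.

**Lemma 7.** There are $p,p'\ge1$ such that, for all $x\ge0$, the least $m$ with $U^{(px)}V^{(m)}\in L(g^\dagger)$ is $p'x$.

*Proof.* Let $S=\{(n,m):U^{(n)}V^{(m)}\in L(g^\dagger)\}$. We claim that $S$ is a finitely generated submonoid of $\mathbb N^2$.

A *fragment* is a nonempty set of events of $U$ or of $V$. A *pattern* is a multiset of fragments $X_1,\dots,X_i$ of $U$ and $Y_1,\dots,Y_j$ of $V$ such that
$$(X_1\parallel\dots\parallel X_i)(Y_1\parallel\dots\parallel Y_j)\in L(g).$$
Since $g$ is $\dagger$-free, antichains in members of $L(g)$ have bounded size. So there are finitely many patterns.

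Introduce an unknown in $\mathbb N$ for each pattern, and one for each division of $U$ or of $V$ into fragments. For each fragment, impose the equation saying that the divisions supply as many copies of it as the patterns demand. A partition of $U^{(n)}V^{(m)}$ into members of $L(g)$ gives a solution with $n$ divisions of $U$ and $m$ divisions of $V$.

Conversely, given such a solution, match supplied fragments with demanded ones arbitrarily. A pattern may receive several fragments from the same copy of $U$ or $V$. This only adds order, so the resulting part still lies in $L(g)$.

Thus $S$ is a linear image of the set of solutions in $\mathbb N$ of a finite homogeneous linear system. That set is a finitely generated monoid by Gordan's lemma, which proves the claim.

The monoid $S$ contains $(1,1)$ and no pair $(n,0)$ with $n>0$. Among its generators with positive first coordinate, choose $(p,p')$ minimising $p'/p$. Then $p'\ge1$, every $(n,m)\in S$ satisfies $m\ge np'/p$, and $(px,p'x)\in S$. ∎

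We use $g^\dagger$ to detect faults with $x_k<y_{k+2}$, and the tame term $(a+ab)^\dagger$ to detect the others. Brackets will stop these terms from taking events out of the wrong block.

Take fresh letters $a,b,\#$ and $c_i,d_i$ for $1\le i\le4$. Define four *tokens* and their *hollow* versions:
$$T_1=c_1Ud_1,\quad T_2=c_2Vd_2,\quad T_3=c_3ad_3,\quad T_4=c_4bd_4,\qquad T_i^-=c_id_i.$$
For a list $\mathcal T$ of these pomsets, let $\langle\mathcal T\rangle=h^\dagger$, where $h$ is the sum of all prefixes of members of $L(T)$ for $T\in\mathcal T$. This term is tame.

**Lemma 8.** Let $\beta$ be a parallel product of tokens, and let $\beta'$ be an induced subpomset containing all its events labelled $c_i$ or $d_i$. Then $\beta'\in L(\langle\mathcal T\rangle)$ exactly when each token $T_i$ of $\beta$ either is intact in $\beta'$ with $T_i\in\mathcal T$, or is hollow in $\beta'$ with $T_i^-\in\mathcal T$.

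*Proof.* Sufficiency is clear. For necessity, partition $\beta'$ into nonempty members of $L(h)$. Each part has an event labelled by some $c_i$ as its least element, so it lies within one token. Each token has only one such event, so what remains of the token is a single part.

That part contains $d_i$, so it is not a proper prefix. It therefore belongs to $L(T_i)$ with $T_i\in\mathcal T$, or to $L(T_i^-)$ with $T_i^-\in\mathcal T$. Counting events shows that it is intact or hollow, respectively. ∎

Now put
$$O=T_1^{(p)}\parallel T_3,\qquad I=T_2^{(p')}\parallel T_4,\qquad Z=T_1^{(p)}\parallel T_4 .$$
Encode the pair $(y,x)$ by the block $(Z\parallel O^{(x)}\parallel I^{(y)})\#$. This block has $p(x+1)$ copies of $T_1$, $\,p'y$ copies of $T_2$, $\,x$ copies of $T_3$ and $y+1$ copies of $T_4$.

Let $J=Z\parallel(I\parallel O)^\dagger$. Define $e_M$ as in Section 5, with initial factor $Z\#Z\#$ and action expressions
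$$J\#,\qquad (J\parallel O)\#,\qquad (J\parallel I)\#,\qquad Z\#.$$
Then $L(e_M)$ is the closure of the set of encoded logs under adding order. To test validity of $e_M\le f$, it therefore suffices to test the encoded logs.

With $B=\langle T_1,T_2,T_3,T_4\rangle\#$, define
$$s_1=B^*\cdot\langle T_1^-,T_2,T_3,T_4\rangle\#\cdot B\cdot\langle T_1,T_2,T_2^-,T_3,T_4\rangle\#\cdot B^*,$$
$$s_2=B^*\cdot\langle T_1,T_2,T_3^-,T_4\rangle\#\cdot B\cdot\langle T_1,T_2,T_3,T_4^-\rangle\#\cdot B^*,$$
$$f=\big(s_1\parallel g^\dagger\big)+\big(s_2\parallel(a+ab)^\dagger\big).$$

Partition an encoded log according to either summand of $f$. All brackets and all letters $\#$ must go to $s_1$ or $s_2$. So the blocks are aligned, and Lemma 8 applies to each of them.

- With $s_1$, the possible remainders are exactly $U^{(p(x_k+1))}V^{(m)}$ with $m\le p'y_{k+2}$. By Lemma 7, for a given $k$ one of them lies in $L(g^\dagger)$ exactly when $x_k<y_{k+2}$.
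- With $s_2$, the possible remainders are exactly $a^{(x_k)}b^{(y_{k+2}+1)}$. Such a remainder lies in $L((a+ab)^\dagger)$ exactly when $y_{k+2}<x_k$.

Thus an encoded log lies in $L(f)$ exactly when it has a fault. So $e_M\le f$ is valid exactly when $M$ does not accept.

Suppose $M$ rejects. In each log choose a fault with $x_k\le N$, and in the first case above take $m=p'(x_k+1)$. The part given to $g^\dagger$ then has at most
$$N'=(N+1)(p|U|+p'|V|)$$
events. So the inequality stays valid when $g^\dagger$ is replaced by $(1+g)^{(N')}$.

The new right-hand side is tame and provably below $f$. By Theorem C, $e_M\le f$ is provable.

Lemma 6 now shows that provability is $\Sigma^0_1$-complete and validity is $\Pi^0_1$-complete. Both are undecidable, and they differ. ∎

## 7. Observations

Kleene algebra with observations [9] adds Boolean terms over finitely many observables. Its axioms are those of Boolean algebra, together with $\bot=0$, $\ \varphi\vee\psi=\varphi+\psi$ and $\varphi\wedge\psi\le\varphi\cdot\psi$.

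Write each Boolean term as a sum of atoms, and treat the atoms as letters. The added axioms then amount to the contraction laws $\alpha\le\alpha\alpha$ for atoms $\alpha$. Let CKAO be CKA, including $\dagger$, with these laws.

An *expansion* of a pomset replaces each event labelled by an atom $\alpha$ with a nonempty chain of $\alpha$'s. Let $L_O(f)$ be the set of pomsets that have an expansion in $L(f)$. This is the closure of $L(f)$ under contraction and subsumption, as in [9, 10].

**Theorem E.**

1. The equational theory of CKAO is $\Sigma^0_1$-complete.
2. Let $f$ be tame, with no observation under a $\dagger$, and let $e$ be any term. Then CKAO proves $e\le f$ if and only if $L_O(e)\subseteq L_O(f)$. This problem is decidable.
3. Completeness in (2) fails without the restriction on observations.

*Proof.* (1) Replacing every atom by $0$ turns CKAO proofs into CKA proofs. So CKAO is conservative over CKA, and Theorem A applies.

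(2) Closure under contraction preserves unions, and the product of two closures is contained in the closure of the product, for both compositions. The closed languages therefore form a model of CKAO, which gives soundness. A pomset is provably below each of its expansions. Hence CKAO proves $P\le l$ exactly when some expansion of $P$ lies in $L(l)$.

Consider the constructible families in which (C4) is applied only to families whose languages contain no atoms. The proof of Lemma 3 shows that this subclass is admissible. The proof of Lemma 4 puts $f$ in one of its families.

Call a nonempty chain of events a *repetition* if all its events carry the same atom, and every event outside it has the same order relation to all of them. We claim that each family $\mathcal F$ in the subclass has a bound $N\ge1$ with this property:

> Given $l\in\mathcal F$, $P\in L(l)$ and disjoint repetitions in $P$, we can delete events from the repetitions, leaving between $1$ and $N$ events in each, and remain in $L(l)$.

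We prove this by induction on the construction.

- For $\mathcal P_n$, take $N=n$.
- For (C1), add the two bounds. A repetition meets each part of a factorisation or partition in a repetition or not at all.
- For (C2), double the bound. Any factor strictly between the first and last factors that a repetition meets is contained in that repetition, and can be deleted. Each repetition then meets at most two factors.
- For (C3), keep the bound.
- For (C4), take $N=1$, since no atoms occur.

So, for $l\in\mathcal F$, CKAO proves $P\le l$ exactly when $L(l)$ contains one of the finitely many expansions of $P$ whose chains have length at most $N$. Call these expansions *short*.

The images of our families in the free CKAO again form an admissible class. Condition (A1) is inherited. For (A2), take the union of the bases for the short expansions of $P$. For (A3) and (A4), split a short expansion $P'\circ Q'$ of $P\circ Q$. As the residual family for $P$, take the sum of the $\mathcal F_{P'}$ over its short expansions $P'$.

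Proposition 2 now gives completeness. The bound $N$ is computable from $f$, so membership in $L_O(f)$ is decidable. Searching simultaneously for a proof and for a member of $L(e)\setminus L_O(f)$ decides $e\le f$.

(3) The inequality $\alpha b^\dagger\le(\alpha+\alpha b)^\dagger$ has a tame right-hand side. It holds for $L_O$, since we can expand $\alpha$ to supply one copy for every $b$.

In the model of Section 3, interpret $\alpha$ as $\{(0,0)\}$, all other atoms as $0$, and $b$ as ${\downarrow}(0,1)$. The contraction laws hold. The left-hand side contains $(0,\infty)$, while the right-hand side is $\{1,(0,0)\}$. ∎

## 8. Remaining questions

The decision procedures in Theorems C and E come with no complexity bound. The dichotomy is exact for loop-free threads. For threads with sequential loops, I do not know whether $(*)$ alone, without prefix-closure, is sufficient for completeness.
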